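\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\va}{v_{\mathit{acc}}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Samp}{Samp}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Av}{Av}

\title{Explicit Approximation of Random Walks in Graphs of\\ Unbounded Size with $\exp(o(\log^{3/2}n))$ Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

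\begin{document}
\maketitle

\begin{abstract}
We wish to estimate, to within $\pm\eps$, the probability that an $n$-step random walk leads from $u$ to $v$ in a consistently labelled $2$-regular digraph. The graph may be arbitrarily large. Our only access to it is to name a walk by its edge labels and ask whether it ends at $v$. Pyne and Vadhan (SOSA 2022) showed that $\poly(n/\eps)$ deterministic queries suffice, but their algorithm is not explicit. For $\eps=1/\poly(n)$, the best known explicit algorithms come from weighted pseudorandom generators and make $\exp(O(\log^{3/2}n))$ queries.

We give an explicit nonadaptive algorithm that makes
\[\exp\Big(O\big(\log^{3/2}n\,/\sqrt{\log\log n}\,\big)\Big)\]
queries. In particular, we obtain an explicit hitting set generator with seed length $o(\log^{3/2}n)$ for permutation branching programs of polynomial width, to our knowledge the first.

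The proof does not use error reduction by signed weights. It shows directly that a generator in the style of Nisan--Zuckerman and Armoni does not undercount accepting paths, even when their probability is far below the error of the extractors it is built from. We also show that in this model any hitting set gives a two-sided estimator with essentially quadratically many queries.
\end{abstract}

\section{Introduction}

Let $G$ be a $2$-regular digraph whose edges are \emph{consistently labelled}, so that following the label $0$ permutes the vertices, and so does following the label $1$. Given vertices $u,v$ and a length $n$, we want to know, up to additive error $\eps$, how likely an $n$-step random walk from $u$ is to end at $v$. We do not see the graph. We may only submit strings $x\in\zo^n$ and learn whether the walk labelled $x$ ends at $v$.

With randomness, $O(1/\eps^2)$ queries are enough. Pyne and Vadhan~\cite{PV22} proved that a deterministic algorithm can manage with $\poly(n/\eps)$ queries, however large $G$ is. Their queries come from the probabilistic method, and they left open how to find good queries efficiently. For $\eps=1/\poly(n)$, the logarithm of the best explicit query complexity was $\tO(\log^{3/2}n)$ at that time~\cite{PV21} and is now $O(\log^{3/2}n)$~\cite{CW26}.

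We bring it down to $O(\log^{3/2}n/\sqrt{\log\log n})$. We state this and the earlier results in terms of branching programs.

\subsection{Ordered Branching Programs}

\begin{definition}
An \textbf{ordered branching program} $B$ of length $n$ and width $w$ has disjoint layers $V_0,\dots,V_n$ of $w$ vertices each, a start vertex $v_0\in V_0$, and a set of accept vertices in $V_n$. Each $v\in V_t$ with $t<n$ has a successor $v\sigma\in V_{t+1}$ for each $\sigma\in\zo$. We set $B(x)=1$ if reading $x\in\zo^n$ leads from $v_0$ to an accept vertex. It is a \textbf{permutation branching program} if $v\mapsto v\sigma$ is a bijection $V_t\to V_{t+1}$ for all $t$ and $\sigma$.
\end{definition}

By a permutation branching program of \textbf{unbounded width} we mean one of any finite width that has a single accept vertex $\va$. Taking each layer to be a copy of $G$ turns the random walk problem into the problem of estimating $\Pr[B(U_n)=1]$ for such a program.

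\begin{definition}
Let $\mathcal F$ be a class of functions $\zo^n\to\zo$. A set $H\subseteq\zo^n$ is an \textbf{$\eps$-hitter} for $\mathcal F$ if each $f\in\mathcal F$ with $\E f>\eps$ equals $1$ somewhere on $H$. A \textbf{deterministic $\eps$-sampler} for $\mathcal F$ is an oracle algorithm that outputs $\E f\pm\eps$ for each oracle $f\in\mathcal F$. A hitter of size at most $N$, or a sampler that makes at most $N$ queries, is \textbf{explicit} if it can be enumerated, or run, uniformly in space $O(\log N)$.
\end{definition}

A pseudorandom generator (PRG) is a sampler that outputs the average of the answers. A weighted PRG (WPRG)~\cite{BCG20} outputs a fixed linear combination of them. In each case $\log N$ is called the seed length. The queries that an $\eps$-sampler makes to the zero function form a $2\eps$-hitter, so hitters are the weakest of these objects.

These objects were first studied as a route to $\mathbf{BPL}=\mathbf L$, and a recent preprint gives a proof of that equality~\cite{Ope26}. Its algorithm reads the transitions of the program, so the black-box problems remain open. For general programs of polynomial width, the best seed length is still Nisan's $O(\log^2n)$~\cite{Nis92}, even for hitters.

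More is known for permutation programs. Building on Rozenman and Vadhan~\cite{RV05}, Hoza, Pyne, and Vadhan~\cite{HPV21} showed that the INW generator~\cite{INW94} fools unbounded width with seed length $O(\log n\,(\log\log n+\log(1/\eps)))$. They also showed that no PRG does much better. Pyne and Vadhan~\cite{PV21} passed that limit with a WPRG of seed length $\tO(\log^{3/2}n)$ for $\eps=1/\poly(n)$. Their result was simplified and sharpened in~\cite{CHL+23,CL24}, and Cheng and Wu~\cite{CW26} reached
\[O\big(\log n\,(\log\log n+\sqrt{\log(1/\eps)})+\log(1/\eps)\big).\]
For bounded width, Cohen, Doron, and Goldgraber~\cite{CDG26} obtained a PRG with seed length $O(\log n\log(w/\eps))$. To our knowledge, the smallest explicit hitters known for width $w=n$ are the supports of the WPRGs above.

\subsection{Our Contribution}

\begin{theorem}\label{thm:main}
Let $n\ge4$ and $0<\eps\le1/4$ satisfy $\log(1/\eps)\ge(\log\log n)^3$. Permutation branching programs of length $n$ and unbounded width have an explicit $\eps$-hitter of size
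\[\exp\left(O\left(\log n\cdot\sqrt{\frac{\log(1/\eps)}{\log\log(1/\eps)}}+\log(1/\eps)\right)\right).\]
They also have an explicit nonadaptive deterministic $\eps$-sampler whose query complexity obeys the same bound.
\end{theorem}

The sampler comes from the hitter by the following reduction.

\begin{theorem}\label{thm:reduction}
Let $H$ be a $\delta$-hitter for permutation branching programs of length $n$ and unbounded width, where $0<\delta<1$. There is a deterministic sampler that makes at most $2n|H|^2$ nonadaptive queries and runs in time $\poly(n|H|)$ given $H$. Its error is at most
\begin{enumerate}
\item $2\delta$ on permutation programs of unbounded width, and
\item $2nw^2\delta$ on permutation programs of width $w$ with any set of accept vertices.
\end{enumerate}
In the first case, its output can be approximated to within $2\delta$ in space $O(\log(n|H|/\delta))$ given $H$.
\end{theorem}

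The space bound in the last sentence uses~\cite{Ope26}, and hence so does the space bound for the sampler in Theorem~\ref{thm:main}. Nothing else in this paper depends on that preprint.

\begin{corollary}\label{cor:width}
Let $w\le\poly(n)$ and $\eps\ge1/\poly(n)$. Permutation branching programs of length $n$ and width $w$, with any set of accept vertices, have an explicit $\eps$-hitter of size $N=\exp(O(\log^{3/2}n/\sqrt{\log\log n}))$. They also have a nonadaptive deterministic $\eps$-sampler that runs in time $\poly(N)$.
\end{corollary}

The table lists the results for unbounded width, with $k=\log(1/\eps)$.
\begin{center}
\begin{tabular}{c|c|c|c}
Object & Logarithm of Query Complexity & Explicit? & Reference\\\hline
PRG & $O(\log n\,(\log\log n+k))$ & Yes & \cite{HPV21}\\
WPRG & $\tO(\log n\sqrt{\log n+k}+k)$ & Yes & \cite{PV21}\\
WPRG & $\tO(\log n\sqrt{k}+k)$ & Yes & \cite{CHL+23}\\
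WPRG & $O(\log n\,(\log\log n+\sqrt k)+k)$ & Yes & \cite{CW26}\\
Sampler & $O(\log n+k)$ & No & \cite{PV22}\\
Hitter, sampler & $O(\log n\sqrt{k/\log k}+k)$ if $k\ge(\log\log n)^3$ & Yes & This work
\end{tabular}
\end{center}
Our query complexity is $\poly(1/\eps)$ once $k\ge\log^2n/\log\log n$. For $\eps=1/\poly(n)$ it is still superpolynomial, and an explicit sampler with $\poly(n)$ queries remains open. We treat only the binary alphabet.

\subsection{Proof Overview}

The bound $\log n\sqrt k$ balances two costs. An INW generator with error $2^{-\Delta}$ spends about $\Delta$ bits at each of $\log n$ levels. To reach probability $2^{-k}$, one restarts it about $k/\Delta$ times, and each restart position takes $\log n$ bits to name.

The generators of Nisan and Zuckerman~\cite{NZ96} and Armoni~\cite{Arm98} suggest a cheaper recursion. For $O(\Delta)$ bits, a node of the recursion tree can have $R=\Delta^{\Omega(1)}$ children, each of which extracts its seed from a common source. This would save a factor $\log\Delta$ in the first cost. (Hoza~\cite{Hoz21} used Armoni's generator to save a factor $\sqrt{\log\log n}$ in white-box derandomization.) The difficulty is that each extraction can now afford only $\Delta/R$ private bits. Its error is about $2^{-\Delta/R}$, yet we must preserve events of probability $2^{-\Delta}$, and there are about $n$ extractions. We deal with this in three steps.

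\emph{Marks.} Let $p(v)$ be the probability of reaching $v$ and $q(v)$ the probability of accepting from $v$. We mark a random set of vertices so that a typical accepting path meets few marks, and between consecutive marks $p$ and $q$ change by a factor of at most $2^{O(\Delta/R)}$. On those stretches the large extractor error is harmless, and a spectral argument keeps it from accumulating. We restart the generator after every $m$ marks, where $m$ is about $R$.

\emph{One child holds the marks.} Follow a path between two restarts up the recursion tree. At all but $m$ heights, the marks under any node lie under a single child. That child may have to produce a very rare event, but its seed is exactly uniform, so the event has the right probability. We condition on this event first. The common source still has high entropy, so the other children still behave well. For the children to the left we run the program backwards, which is possible because it is a permutation program.

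\emph{Several children hold marks.} At the remaining heights we use a much more expensive step. There are few such heights, and the hitter tries every choice of them.

The argument proves only lower bounds on probabilities, and it repeatedly discards mass that the generator overcounts. It therefore gives a hitter and not a WPRG. Theorem~\ref{thm:reduction} recovers two-sided estimates by using the hitter to reconstruct the part of the program that matters.

\subsection{Organization}

Section~\ref{sec:reduction} proves Theorem~\ref{thm:reduction}. Section~\ref{sec:marks} chooses the marks. Section~\ref{sec:gen} defines the generator and analyzes it between marks, and Section~\ref{sec:core} proves the main inequality. Section~\ref{sec:final} assembles the hitter. Two auxiliary lemmas are proved in Appendix~\ref{app}.

Throughout, $p$ and $q$ have the meaning given above, $\log$ has base $2$, and $\|\cdot\|$ is the Euclidean norm. Inequalities, minima, and positive parts $(\cdot)_+$ of vectors are taken entrywise.

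\section{Hitters Imply Samplers}\label{sec:reduction}

Cheng and Hoza~\cite{CH22} and Pyne, Raz, and Zhan~\cite{PRZ23} obtained samplers from hitters for general ordered programs of bounded width. We need a reduction that assumes a hitter only for permutation programs. We recognize vertices by the suffixes they accept, as in Angluin's learning algorithm~\cite{Ang87}. We also use the observation of~\cite{PV22} that two vertices in one layer of a permutation program never reach the same vertex on the same suffix.

We will quote the following result.

\begin{theorem}[{\cite[Theorem 1.2]{Ope26}}]\label{thm:bpl}
Fix a randomized machine that runs in polynomial time and logarithmic space. Its acceptance probability on an input of length $N$ can be approximated to within $2^{-b}$ deterministically in space $O(\log N+b)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The \emph{signature} of $v\in V_t$ is the set of $y\in H$ such that $B$ accepts from $v$ on $y_{t+1..n}$. Call $v$ \emph{found} if its signature is nonempty and $x_{1..t}$ leads from $v_0$ to $v$ for some $x\in H$. Query $B$ on
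\[x_{1..t}\,\sigma\,y_{t+2..n}\qquad(x,y\in H,\ \sigma\in\zo,\ 0\le t<n).\]
The answers give the signature of each vertex that a prefix of a string in $H$ reaches, and the signatures of its successors.

On $V_n$, let $W$ be the indicator of the accept vertices. For $v\in V_t$ with $t<n$, let $W(v)$ be the maximum of $(W(v'0)+W(v'1))/2$ over the found vertices $v'\in V_t$ with the same signature as $v$. If there are none, let $W(v)=0$. The value $W(v)$ depends only on the layer and signature of $v$. So dynamic programming computes $W(v_0)$ from the answers in time $\poly(n|H|)$. This is the output.

Backward induction on $t$ gives two bounds. First, $W(v_0)$ is at least the probability of accepting while visiting only found vertices. Second, if vertices with the same layer and the same nonempty signature always have $q$-values within $\eta$ of each other, then $W(v)\le q(v)+(n-t)\eta$ on $V_t$.

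Replacing layers of $B$ by identity layers shows that a prefix of a string in $H$ reaches each vertex with $p(v)>\delta$. Likewise, $v$ has a nonempty signature if it reaches some one accept vertex with probability greater than $\delta$.

Suppose there is a single accept vertex. Then distinct vertices of a layer have disjoint signatures, so we may take $\eta=0$. A vertex that is not found has $q(v)\le\delta$ or $p(v)\le\delta$. Stopping at the first vertex with $q(v)\le\delta$ shows that the accepting paths through such vertices have total probability at most $\delta$. The same argument in the reversed program handles $p(v)\le\delta$. So the error is at most $2\delta$.

In this case $W(v_0)$ is also the acceptance probability of a randomized logspace machine whose input is the table of answers. The machine stores $t$ and the index of some $x\in H$ that reaches the current vertex. It draws $\sigma$ and searches for a prefix of length $t+1$ with the same nonempty signature as $x_{1..t}\sigma$, and it rejects if there is none. (In the last step it only checks that the signature is nonempty.) Theorem~\ref{thm:bpl} gives the space bound, with table entries recomputed on demand.

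Now suppose the width is $w$ and the accept set is arbitrary. A vertex that is not found has $p(v)\le\delta$ or $q(v)\le w\delta$. So $W(v_0)\ge q(v_0)-2nw\delta$. Running $B$ from two vertices at once is a permutation program with $w^2$ final vertices. If the two runs disagree with probability greater than $w^2\delta$, then some one disagreeing pair has probability greater than $\delta$, and the signatures differ. So we may take $\eta=w^2\delta$.
\end{proof}

\section{Accepting Paths Split into Few Segments}\label{sec:marks}

Fix $n\ge4$ and an integer $k\ge\max\{k_0,(\log\log n)^3\}$, where $k_0$ is a large absolute constant. Set
\begin{gather*}
R=\lceil k^{1/20}\rceil,\qquad \ell=2\lceil\log k\rceil,\qquad m=R\ell,\qquad D=\lceil\sqrt{k\ell}/R\rceil,\qquad \gamma=2\ell/D,\\
K=2^{2D+1},\qquad \Lambda=2^{RD+1},\qquad \lambda=2^{-5D},\qquad \zeta=2^{-2RD}.
\end{gather*}
The quantity $\Delta$ of the overview is $RD=\Theta(\sqrt{k\log k})$. Let $J$ be the least integer with $R^J>n$. Since $D\ge k^{0.45}$ and $\log J\le k^{1/3}+1$, we have
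\begin{equation}\label{eq:params}
m\,(R+\log(kJ))=o(D),\qquad \gamma=o(1),\qquad mR^2D=o(k)
\end{equation}
as $k\to\infty$. We use these facts freely.

Fix a permutation program $B$ with one accept vertex and acceptance probability $\alpha\ge2^{-k}$. Append identity layers to bring its length to $R^J$. The vertex $\va$ stays in $V_n$, and an \emph{accepting path} runs from $v_0$ to $\va$.

We use the complete $R$-ary tree of height $J$ with leaves $0,\dots,R^J-1$. Leaf $t$ stands for the layer $V_t$ and the bit that leads out of it. Given a set of vertices called \emph{marks}, let $\mu_u$ be the sum of $p(e)q(e)$ over the marks $e$ whose layer is a leaf under the node $u$.

\begin{definition}
An accepting path is \textbf{tame} if it has at most $80\gamma k$ marks and the following hold for each of its marks $e$, each of its vertices $v$, and each integer $h\ge1$.
\begin{enumerate}
\item If $v$ comes after $e$, then $q(v)\ge2^{-D}q(e)$. If also the part $[e,v)$ of the path has at most $h\ell$ marks, then $q(v)\le2^{hD}q(e)$.
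\item If $v$ comes before $e$, then $p(v)\ge2^{-D}p(e)$. If also the part $(v,e]$ has at most $h\ell$ marks, then $p(v)\le2^{hD}p(e)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:marks}
There is a set of marks in $V_0\cup\dots\cup V_n$, containing $v_0$ and $\va$, such that $\mu_{\mathrm{root}}\le k\alpha$ and the tame paths have total probability at least $\alpha/2$.
\end{lemma}

\begin{proof}
Let $v_0,\dots,v_n$ be the path of a uniformly random accepted input. It is a Markov chain in both directions. It leaves $v$ by the bit $\sigma$ with probability $q(v\sigma)/2q(v)$. It enters $v$ by the bit $\sigma$ with probability $p(v')/2p(v)$, where $v'\sigma=v$. Write these probabilities as $(1\pm\beta_+(v))/2$ and $(1\pm\beta_-(v))/2$, with $\beta_+(\va)=\beta_-(v_0)=0$.

The accepted input has relative entropy $\ln(1/\alpha)\le k$ with respect to the uniform distribution. The chain rule and Pinsker's inequality, applied in each direction, give
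\[\E\sum_t\beta_+(v_t)^2\le2k,\qquad\E\sum_t\beta_-(v_t)^2\le2k.\]
Mark $v_0$ and $\va$. Independently mark each other vertex $v$ that lies on an accepting path with probability $2\gamma\max\{\beta_+(v)^2,\beta_-(v)^2\}$. The expected number of marks on the random path is at most $2+8\gamma k\le10\gamma k$. This expectation equals $\E\mu_{\mathrm{root}}/\alpha$.

Condition on $v_t=e$ and on $e$ being marked. Reveal the rest of the path and its marks one step at a time. For $t'\ge t$, let $N_{t'}$ count the marks among $v_t,\dots,v_{t'-1}$. In one step from $v$, the ratio $q(v\sigma)/q(v)$ has mean $1+\beta_+(v)^2$. By concavity, its $\gamma$-th power has mean at most $1+\gamma\beta_+(v)^2$. The possible mark at $v$ multiplies $2^{-N_{t'}}$ by an independent factor of mean at most $1-\gamma\beta_+(v)^2$. Hence $q(v_{t'})^\gamma2^{-N_{t'}}$ is a nonnegative supermartingale. So is $1/q(v_{t'})$, because $q(v)/q(v\sigma)$ has mean at most $1$.

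By the maximal inequality, except with probability $2\cdot2^{-\ell}$ we have
\[2^{-\ell}\le q(v_{t'})/q(e)\le2^{(N_{t'}+\ell)/\gamma}\qquad\text{for all }t'\ge t.\]
This gives the first condition at $e$, since $\ell\le D$ and $(h\ell+\ell)/\gamma\le hD$. The second condition follows in the same way from the backward chain.

Summing over $t$, the path fails to be tame with probability at most $1/8+10\gamma k\cdot4\cdot2^{-\ell}\le1/4$. By Markov's inequality, with probability at least $1/2$ the marks make at least half of the accepted inputs tame. With probability at least $7/8$ they satisfy $\mu_{\mathrm{root}}\le80\gamma k\alpha\le k\alpha$. Some choice of marks does both.
\end{proof}

Fix such marks. They are used only in the analysis. A \emph{segment} is a path that begins and ends at marks. If its marks are $e_0,\dots,e_r$, its $i$-th \emph{link} is the part from $e_{i-1}$ to $e_i$, including both ends. We classify segments by the sizes of $p$ and $q$ on each link and by the heights at which their marks separate in the tree. For $x>0$, let $\langle x\rangle$ be the least integer power of $2$ that is at least $x$.

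\begin{definition}
A \textbf{type} $\tau$ consists of an integer $r\in[m]$, heights $h_1,\dots,h_r\in[J]$, and powers of two $P_1,Q_1,\dots,P_r,Q_r\in[2^{-k},2^D]$ such that all ratios $P_i/P_{i'}$ and $Q_i/Q_{i'}$ are at most $\Lambda$. Put $(P_0,Q_0)=(P_1,Q_1)$ and $(P_{r+1},Q_{r+1})=(P_r,Q_r)$, and define
\[\Omega_i=\{v:\ P_i/K\le p(v)\le P_i,\ \ Q_i/K\le q(v)\le Q_i\}.\]
For $0\le i\le r$, let $E_i$ be the set of marks $e\in\Omega_i\cap\Omega_{i+1}$ such that $2^D\langle p(e)\rangle=P_i$ if $i\ge1$, and $2^D\langle q(e)\rangle=Q_{i+1}$ if $i<r$.

A segment with marks $e_0,\dots,e_r$ \textbf{has type} $\tau$ if each $e_i$ lies in $E_i$, the $i$-th link lies in $\Omega_i$, and the layers of $e_{i-1}$ and $e_i$ have their lowest common ancestor at height $h_i$.
\end{definition}

\begin{lemma}\label{lem:types}
There are at most $2^D$ types. A segment has at most one type. Every segment of a tame path with between $1$ and $m$ links has a type.
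\end{lemma}

\begin{proof}
There are at most $m(4k^2J)^m\le2^D$ types. The marks of a segment determine $r$ and all of $h_i,P_i,Q_i$. For a segment of a tame path, define these values from its marks. Tameness at $v_0$ and $\va$ gives $p,q\ge2^{-k-D}$ along the path, so $P_i,Q_i\in[2^{-k},2^D]$. Tameness with $h=R$ bounds the ratios by $\Lambda$. Tameness with $h=1$ puts the $i$-th link in $\Omega_i$.
\end{proof}

\section{The Generator Preserves Walks Between Marks}\label{sec:gen}

We first define the generator. It has two ways to derive the seed of a child from the seed of its parent.

\begin{lemma}\label{lem:samp}
For each $1\le s\le2^D$ there are two maps $\Samp:\zo^{s'}\times\zo^d\to\zo^s$, each computable in space $O(s'+d)$, with the properties below. For $f:\zo^s\to\mathbb R$, write $F(z)=\E_yf(\Samp(z,y))$. Both maps satisfy $\E F=\E f$.
\begin{enumerate}
\item The \textbf{strong} map has $s'=s$ and $d=O(RD)$, and it satisfies $\Var F\le\zeta^2\Var f$.
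\item The \textbf{cheap} map has $s'=s+O(RD)$ and $d=O(D)$, and it satisfies $\Var F\le\lambda^2\Var f$. If $f$ takes values in $[0,1]$, then also
\begin{equation}\label{eq:tail}
\Pr_z\big[\,|F(z)-\E f|>\lambda\,\big]\le\zeta\Var f.
\end{equation}
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app}. The factor $\Var f$ in~\eqref{eq:tail} is what will let us sum over all vertices and all nodes of the tree.

\begin{definition}
Let $\Gamma\subseteq[J]$ with $|\Gamma|\le m$. Let $G_0$ be the identity on one bit. For $j=1,\dots,J$, let $\Samp_j$ map to seeds of $G_{j-1}$, and take it to be strong if $j\in\Gamma$ and cheap otherwise. Define $G_j$ as the concatenation
\[G_j(z,y_1,\dots,y_R)=G_{j-1}(\Samp_j(z,y_1))\cdots G_{j-1}(\Samp_j(z,y_R)),\]
and let $G^\Gamma=G_J$.
\end{definition}

A cheap step adds $O(RD)$ bits to the seed and a strong step adds $O(R^2D)$. So all seed lengths stay below $2^D$, as Lemma~\ref{lem:samp} requires. Since $J=O(1+\log n/\log k)$, the seed length of $G^\Gamma$ is at most some
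\begin{equation}\label{eq:seed}
s^*=O(JRD+mR^2D)=O\big(\log n\sqrt{k/\log k}+k\big).
\end{equation}
Any output bit can be computed in space $O(s^*+\log n)$ by walking down the tree.

Now fix a type $\tau$ and take $\Gamma=\{h_1,\dots,h_r\}$. We describe segments of type $\tau$ by matrices. A \emph{configuration} is a pair $(i,v)$ of a \emph{phase} $i\in\{0,\dots,r+1\}$ and a vertex $v$. At leaf $t$, on the bit $\sigma$, the permitted moves are
\begin{align*}
(i,v)&\to(i,v)&&\text{if }i\in\{0,r+1\},\\
(i,v)&\to(i,v\sigma)&&\text{if }1\le i\le r,\ v\in V_t\cap\Omega_i\text{ is unmarked, and }v\sigma\in\Omega_i,\\
(i,v)&\to(i+1,v\sigma)&&\text{if }i<r,\ v\in V_t\cap E_i,\text{ and }v\sigma\in\Omega_{i+1},\\
(r,v)&\to(r+1,v)&&\text{if }v\in V_t\cap E_r.
\end{align*}
Phase $0$ waits for the segment to begin, and phase $r+1$ remembers where it ended. A move out of phase $i$ \emph{uses mark $i$}. A \emph{run} over a node makes one move at each leaf under that node, from left to right.

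A \emph{cluster of height $j$} is a pair $c=(i,i')$ such that $\{i,\dots,i'-1\}$ is a maximal interval of $\{0,\dots,r\}$ with $h_{i+1},\dots,h_{i'-1}\le j$. At height $0$ each mark is its own cluster. At height $J$ the only cluster is $(0,r+1)$.

Let $u$ be a node of height $j$ and let $x\in\zo^{R^j}$. We define two kinds of $0/1$ matrices, indexed by all vertices of the program.
\begin{itemize}
\item $X_u^i(x)$ has a $1$ at $(v,v')$ if some run over $u$ on $x$ goes from $(i,v)$ to $(i,v')$.
\item For a cluster $c=(i,i')$ of height $j$, $Y_u^c(x)$ has a $1$ at $(v,v')$ if some run over $u$ on $x$ goes from $(i,v)$ to $(i',v')$ and, for each $i<f<i'$, uses marks $f-1$ and $f$ at leaves whose lowest common ancestor has height $h_f$.
\end{itemize}
Let $A_u^i$ and $T_u^c$ be their means under uniform $x$. Let $\tA_u^i$ and $\tT_u^c$ be their means under $G_j$. Regard $p$ as a row vector and $q$ as a column vector.

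\begin{lemma}\label{lem:basic}
Let $c=(i,i')$.
\begin{enumerate}
\item $X_u^i(x)$ and $Y_u^c(x)$ have at most one $1$ in each row and column. So their averages are doubly substochastic and have operator norm at most $1$.
\item $Y_u^c(x)$ is supported on $\Omega_i\times\Omega_{i'}$. Its number of $1$s is at most $K^2\mu_u/(P_iQ_i)$, and also at most $K^2\mu_u/(P_{i'}Q_{i'})$.
\item If $M$ is $A_u^i$ or $T_u^c$, then $pM\le p$ and $Mq\le q$. Moreover $pT_u^cq\le\mu_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x$ and the first and last phases of a run. In phases $1,\dots,r$ the next move is forced. So is the previous move, because each bit acts as a permutation and the previous vertex is either marked or not. Phase $0$ can be left, and phase $r+1$ entered, only at the layer of the stored vertex. So a run is determined by any one of its first vertex, its last vertex, its first mark, and its last mark. This gives the first claim. It also gives the second, since the first mark lies in $\Omega_i$, where $pq\ge P_iQ_i/K^2$, and the last mark lies in $\Omega_{i'}$.

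Next, $p(v)M(v,v')$ is the probability that the computation on a uniform input visits $v$ and then follows a run to $v'$. For fixed $v'$ these events are disjoint, and each implies a visit to $v'$. So $pM\le p$, and similarly $Mq\le q$. Finally, $pT_u^cq$ is the expected number of runs counted by $Y_u^c$ that lie along the computation, where a rejecting computation contributes zero. These runs have distinct first marks, so the expectation is at most $\mu_u$.
\end{proof}

For the matrices $A_u^i$ we follow the analysis of the INW generator by singular-value approximation~\cite{APP+23,CHL+23}. For a doubly substochastic matrix $M$, a row vector $a$, and a column vector $b$, define the seminorms
\[|a|_M^2=\|a\|^2-\|aM\|^2,\qquad|b|_M^2=\|b\|^2-\|Mb\|^2.\]
Write $\tM\approx_\eta M$ if $|a(\tM-M)b|\le\eta\,|a|_M|b|_M$ for all $a,b$. For a sequence $M_1,\dots,M_R$, write $M_{<l}=M_1\cdots M_{l-1}$ and $M_{>l}=M_{l+1}\cdots M_R$. If $M=M_1\cdots M_R$, then the seminorms telescope:
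\begin{equation}\label{eq:tele}
\sum_l|aM_{<l}|_{M_l}^2=|a|_M^2.
\end{equation}
Here and below, each statement about rows has a mirror image for columns, which we also use.

\begin{lemma}\label{lem:sv}
Let $M_l,\tM_l$ be doubly substochastic with $\tM_l\approx_\eta M_l$ for $l\in[R]$, where $\eta\le1/(4R)$. Put $M=M_1\cdots M_R$. For every $a$ and every $l\le R+1$:
\begin{enumerate}
\item $\|a\tM_{<l}-aM_{<l}\|\le\eta\sqrt R\,|a|_M$.
\item $\tM_{<l}\approx_{\eta(1+R\eta)}M_{<l}$.
\item $|a|^2_{\tM_{<l}}\le2|a|_M^2$.
\item $|(a-\kappa)_+|_M\le|a|_M$ for every scalar $\kappa\ge0$.
\end{enumerate}
The last item holds for any doubly substochastic $M$.
\end{lemma}

This is also proved in Appendix~\ref{app}. We next compare one step of the generator with independent seeds. Let $Z_1,\dots,Z_R$ map seeds of $G_{j-1}$ to doubly substochastic matrices, and put
\[\tM_l=\E Z_l,\qquad F_l(z)=\E_yZ_l(\Samp_j(z,y)).\]
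Given $z$, the seeds of the children are independent. So under $G_j$ the product of the $Z_l$ has mean $\E_z[F_1\cdots F_R]$. Also $\E_zF_l=\tM_l$. For vectors $a$ and $b$, put
\[\nu_l^2=\E\|a\tM_{<l}(Z_l-\tM_l)\|^2,\qquad{\nu'_l}^2=\E\|(Z_l-\tM_l)\tM_{>l}b\|^2.\]
Since $Z_l$ is a contraction, $\nu_l\le|a\tM_{<l}|_{\tM_l}$. By~\eqref{eq:tele},
\begin{equation}\label{eq:nu}
\sum_{f<l}\nu_f^2\le|a|^2_{\tM_{<l}}.
\end{equation}

\begin{lemma}\label{lem:decouple}
Let $\rho=\zeta$ if $j\in\Gamma$ and $\rho=\lambda$ otherwise. Then
\[\big|a\big(\E_z[F_1\cdots F_R]-\tM_1\cdots\tM_R\big)b\big|\le\rho^2\Big(\sum_l\nu_l\Big)\Big(\sum_l\nu'_l\Big).\]
\end{lemma}

\begin{proof}
Telescope once from the left and once from the right. Terms with a single factor $F_l-\tM_l$ have mean zero. What remains is
\[\sum_{l<l'}\E_z\big[a\tM_{<l}(F_l-\tM_l)\,F_{l+1}\cdots F_{l'-1}\,(F_{l'}-\tM_{l'})\tM_{>l'}b\big].\]
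The middle product is a contraction. By Cauchy--Schwarz and the variance bound of Lemma~\ref{lem:samp} in each coordinate, each term is at most $\rho\nu_l\cdot\rho\nu'_{l'}$ in absolute value.
\end{proof}

\begin{lemma}\label{lem:light}
For every node $u$ and phase $i$ we have $\tA_u^i\approx_\lambda A_u^i$.
\end{lemma}

\begin{proof}
We prove this at height $j$ with error $\eta_j=3jR\lambda^2\le\lambda$. At a leaf there is no error. At height $j$, the matrix $X_u^i$ is the product of the corresponding matrices of the children. By Lemma~\ref{lem:decouple}, \eqref{eq:nu}, and Lemma~\ref{lem:sv}(3), giving the children independent seeds changes $a\tA_u^ib$ by at most $2R\lambda^2|a|_{A_u^i}|b|_{A_u^i}$. By Lemma~\ref{lem:sv}(2), the resulting product approximates $A_u^i$ with error at most $\eta_{j-1}+R\lambda^2$.
\end{proof}

\section{The Generator Does Not Undercount Segments}\label{sec:core}

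We now bound $\tT_u^c$ from below. Lower bounds do not compose directly, because an overcount in one factor can produce vectors to which the bound for the next factor does not apply. The next lemma discards such excess.

\begin{lemma}\label{lem:chain}
Let $M_f,\tM_f$ for $f\in[g]$ be nonnegative matrices, and let $a,b\ge0$. There are vectors $0\le a_f\le aM_{<f}$ and $0\le b_f\le M_{>f}b$, with $a_1=a$ and $b_g=b$, such that
\[aM_1\cdots M_gb-a\tM_1\cdots\tM_gb\le\sum_fa_f(M_f-\tM_f)b_f.\]
\end{lemma}

\begin{proof}
For $f<g$, let $a_{f+1}=\min\{a_fM_f,a_f\tM_f\}$. Let $b_f$ equal $M_{>f}b$ on the coordinates where $a_fM_f>a_f\tM_f$, and zero elsewhere. Then the $f$-th summand equals $a_fM_fM_{>f}b-a_{f+1}M_{>f}b$. So the whole sum equals $aM_1\cdots M_gb-a_g\tM_gb$. Finally, $a_g\le a\tM_{<g}$.
\end{proof}

Call a row vector $a$ \emph{$i$-admissible} if $0\le a\le p$ and $a$ is supported on $\Omega_i$. Call a column vector $b$ \emph{$i$-admissible} if $0\le b\le q$ and $b$ is supported on $\Omega_i$. For such vectors, the definition of $\Omega_i$ gives
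\begin{equation}\label{eq:small}
\frac{Q_i}{P_i}\|a\|^2\le Q_i\|a\|_1\le K\,aq,\qquad\frac{P_i}{Q_i}\|b\|^2\le P_i\|b\|_1\le K\,pb.
\end{equation}
For a node $u$ and a cluster $c=(i,i')$ of the same height, define
\[\Phi_u^c(a,b)=\frac{Q_i}{P_i}|a|^2_{A_u^i}+\frac{P_{i'}}{Q_{i'}}|b|^2_{A_u^{i'}}+K\mu_u.\]

\begin{proposition}\label{prop:core}
Let $\theta_0=0$, and let
\[\theta_j=\begin{cases}(1+R\lambda)^2\theta_{j-1}+5R^2\lambda&\text{if }j\notin\Gamma,\\4^R(\theta_{j-1}+\lambda)&\text{if }j\in\Gamma.\end{cases}\]
Let $u$ be a node and $c=(i,i')$ a cluster, both of height $j$. For every $i$-admissible row $a$ and every $i'$-admissible column $b$,
\[a\tT_u^cb\ge aT_u^cb-\theta_j\Phi_u^c(a,b).\]
\end{proposition}

\begin{proof}
We use induction on $j$. At a leaf, $\tT_u^c=T_u^c$. Let $j\ge1$ and let $u_1,\dots,u_R$ be the children of $u$. Abbreviate $\Phi=\Phi_u^c(a,b)$, $|a|=|a|_{A_u^i}$, and $|b|=|b|_{A_u^{i'}}$.

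The cluster $c$ splits into clusters $c_1,\dots,c_g$ of height $j-1$. If $j\notin\Gamma$, then $g=1$. A run counted by $Y_u^c$ places these clusters under distinct children. So $Y_u^c$ is the sum, over all \emph{placements} $1\le l_1<\dots<l_g\le R$, of a product $Z_1\cdots Z_R$. Here $Z_{l_f}$ is the $Y$-matrix of $c_f$ at $u_{l_f}$, and each other $Z_l$ is the $X$-matrix at $u_l$ of the phase in force there.

Fix a placement. Let $M_l$ be the mean of $Z_l$ under uniform bits. Composing $Z_l$ with $G_{j-1}$ defines $\tM_l$, $F_l$, $\nu_l$, and $\nu'_l$ as in Section~\ref{sec:gen}. This placement contributes $\E_z[aF_1\cdots F_Rb]$ to $a\tT_u^cb$, and it contributes $aM_1\cdots M_Rb$ to $aT_u^cb$. Put
\begin{align*}
W&=M_{l_1}M_{l_1+1}\cdots M_{l_g},&a^\circ&=aM_{<l_1},&a'&=\big(\min\{a^\circ,a\tM_{<l_1}\}-R\lambda P_i\big)_+,\\
\widetilde W&=\tM_{l_1}\tM_{l_1+1}\cdots\tM_{l_g},&b^\circ&=M_{>l_g}b,&b'&=\big(\min\{b^\circ,\tM_{>l_g}b\}-R\lambda Q_{i'}\big)_+.
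\end{align*}
Then $a'$ is $i$-admissible and $b'$ is $i'$-admissible. The factors before $l_1$ are an initial part of $A_u^i=A_{u_1}^i\cdots A_{u_R}^i$. So Lemmas~\ref{lem:sv} and~\ref{lem:light}, together with~\eqref{eq:nu}, give
\begin{equation}\label{eq:prefix}
\|a\tM_{<l_1}-a^\circ\|\le\lambda\sqrt R\,|a|,\qquad\sum_{l<l_1}\nu_l^2\le2|a|^2,
\end{equation}
and likewise for $b$. We pass from $\E_z[aF_1\cdots F_Rb]$ to $a'\widetilde Wb'$, then compare $a'Wb'$ with $a^\circ Wb^\circ$, and finally compare $\widetilde W$ with $W$.

\medskip\noindent\emph{Step 1: $\E_z[aF_1\cdots F_Rb]\ge a'\widetilde Wb'-\lambda\Phi$.}

Suppose first that $j\in\Gamma$. For $l\ge l_1$ we have $\nu_l^2\le\E\|a\tM_{<l_1}Z_{l_1}\|^2$, because all factors are contractions. The entries of $a\tM_{<l_1}$ are at most $P_i$. So Lemma~\ref{lem:basic}(2) gives $\nu_l^2\le K^2\mu_uP_i/Q_i$. Together with~\eqref{eq:prefix}, this shows $\nu_l^2\le K\Phi P_i/Q_i$ for all $l$. Symmetrically, ${\nu'_l}^2\le K\Phi Q_{i'}/P_{i'}$. By Lemma~\ref{lem:decouple}, replacing every $F_l$ by $\tM_l$ costs at most $\zeta^2R^2K\Lambda\Phi\le\lambda\Phi$. It remains to note that $a\tM_1\cdots\tM_Rb\ge a'\widetilde Wb'$.

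Suppose now that $j\notin\Gamma$, so $g=1$. For each $l<l_1$, apply~\eqref{eq:tail} to each coordinate of $a\tM_{<l}Z_l/P_i$. These coordinates lie in $[0,1]$, and their variances sum to $\nu_l^2/P_i^2$. Let $\chi_l(z)$ be the indicator vector of the coordinates where the deviation exceeds $\lambda$. Then
\[a\tM_{<l}F_l(z)\ge a\tM_{<l+1}-\lambda P_i-P_i\chi_l(z),\qquad\E\|\chi_l\|_1\le\zeta\nu_l^2/P_i^2.\]
Multiplication by a doubly substochastic matrix preserves order, and it increases neither the $\ell_1$ norm nor the $\ell_\infty$ norm. So we can iterate this inequality over $l<l_1$. Since also $aF_{<l_1}\ge0$, we obtain from~\eqref{eq:prefix} a vector $\xi(z)\ge0$ with
\[aF_{<l_1}(z)\ge a'-\xi(z),\qquad\E\|\xi\|_1\le2\zeta|a|^2/P_i.\]
Symmetrically, $F_{>l_1}(z)b\ge b'-\xi'(z)$, where $\xi'\ge0$ and $\E\|\xi'\|_1\le2\zeta|b|^2/Q_{i'}$. The entries of $F_{>l_1}b$ lie in $[0,Q_{i'}]$ and those of $a'$ lie in $[0,P_i]$. Hence, for every $z$,
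\[aF_1\cdots F_Rb\ge a'F_{l_1}b'-Q_{i'}\|\xi\|_1-P_i\|\xi'\|_1.\]
The vectors $a'$ and $b'$ do not depend on $z$, so the first term has mean exactly $a'\widetilde Wb'$. The two error terms have total mean at most $2\zeta\Lambda\Phi\le\lambda\Phi$.

\medskip\noindent\emph{Step 2: $a'Wb'\ge a^\circ Wb^\circ-4R\lambda\Phi$.}

We have $a^\circ Wb^\circ-a'Wb'\le(a^\circ-a')Wq+pW(b^\circ-b')$. By Lemma~\ref{lem:basic}, the column $Wq$ is $i$-admissible and $pWq\le\mu_u$. So~\eqref{eq:small} and~\eqref{eq:prefix} give
\[(a^\circ-a')Wq\le\lambda\sqrt R\,|a|\,\|Wq\|+R\lambda P_i\|Wq\|_1\le2R\lambda\Phi.\]
The other term is symmetric.

\medskip\noindent\emph{Step 3: applying the induction hypothesis.}

By Lemma~\ref{lem:sv}(4) and~\eqref{eq:prefix},
\[|a'|_{A^i_{u_{l_1}}}\le|a^\circ|_{A^i_{u_{l_1}}}+\lambda\sqrt R\,|a|.\]
The vectors $a^\circ$ and $a'$ depend on the placement only through $l_1$. By~\eqref{eq:tele} and the triangle inequality,
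\begin{equation}\label{eq:energy}
\sum_{l_1}|a'|^2_{A^i_{u_{l_1}}}\le(1+R\lambda)^2|a|^2,
\end{equation}
and likewise for $b'$.

If $g=1$, then induction gives $a'(W-\widetilde W)b'\le\theta_{j-1}\Phi^c_{u_{l_1}}(a',b')$. By~\eqref{eq:energy} and $\sum_l\mu_{u_l}=\mu_u$, these errors sum over the $R$ placements to at most $(1+R\lambda)^2\theta_{j-1}\Phi$. Steps 1 and 2 add at most $5R\lambda\Phi$ for each placement. The total is at most $\theta_j\Phi$, whether or not $j\in\Gamma$.

If $g\ge2$, then $j\in\Gamma$. Apply Lemma~\ref{lem:chain} to $a'$, $b'$, and the factors of $W$ and $\widetilde W$. Index the resulting vectors as $a_l,b_l$ for $l_1\le l\le l_g$. By Lemma~\ref{lem:basic}, each is admissible for its phase. The same lemma gives $a_lq\le pM_{l_1}q\le\mu_u$ for $l>l_1$, and $pb_l\le pM_{l_g}q\le\mu_u$ for $l<l_g$. There are two kinds of terms $a_l(M_l-\tM_l)b_l$.
\begin{itemize}
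\item If $Z_l$ is an $X$-matrix, then $l_1<l<l_g$. By Lemma~\ref{lem:light} and~\eqref{eq:small}, the term is at most $\lambda\|a_l\|\|b_l\|\le\lambda K\mu_u\le\lambda\Phi$.
\item If $l=l_f$, then by induction the term is at most $\theta_{j-1}\Phi^{c_f}_{u_l}(a_l,b_l)\le3\theta_{j-1}\Phi$. Here we bound the seminorms of $a_{l_1}=a'$ and $b_{l_g}=b'$ by~\eqref{eq:energy}, and all the others by~\eqref{eq:small}.
\end{itemize}
There are at most $2^R$ placements. With Steps 1 and 2, the total error is at most $2^R(3R\theta_{j-1}+6R\lambda)\Phi\le\theta_j\Phi$.
\end{proof}

Let $T^\tau$ and $\tT^\tau$ be the matrices of the cluster $(0,r+1)$ at the root. Thus $T^\tau(e,e')$ is the probability that the walk from $e$ begins with a segment of type $\tau$ that ends at $e'$. The entry $\tT^\tau(e,e')$ is the same probability when the bits come from the corresponding positions of $G^\Gamma$.

\begin{corollary}\label{cor:root}
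For every type $\tau$ and all vectors $0\le a\le p$ and $0\le b\le q$,
\[a(T^\tau-\tT^\tau)b\le2k\,2^{-2D}\alpha.\]
\end{corollary}

\begin{proof}
Restricting $a$ to $\Omega_0$ and $b$ to $\Omega_{r+1}$ makes them admissible and does not change the left side. The matrices $A^0_{\mathrm{root}}$ and $A^{r+1}_{\mathrm{root}}$ are the identity, so $\Phi=K\mu_{\mathrm{root}}\le Kk\alpha$. Since $|\Gamma|\le m$, \eqref{eq:params} gives
\[\theta_J\le4^{Rm}(1+R\lambda)^{2J}\cdot5R^2J\lambda\le2^{-4D}.\qedhere\]
\end{proof}

\section{Putting it All Together}\label{sec:final}

We give each segment its own seed, and then choose these seeds with the generator of Hoza and Zuckerman. We need their result only for short programs.

\begin{theorem}[\cite{HZ20}]\label{thm:hz}
For all $w$ and $\delta>0$, ordered branching programs of width $w$ and any given length at most $\log^2w$ have an explicit $\delta$-hitter of size $\poly(w/\delta)$.
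\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k=\max\{k_0,\lceil\log(1/\eps)\rceil\}$, and let
\[S^*=\lceil80\gamma k/m\rceil=\lceil160k/(RD)\rceil=O(\sqrt{k/\log k}).\]
A \emph{plan} consists of an integer $1\le S\le S^*$, cut points $0=t_0<t_1<\dots<t_S=n$, and sets $\Gamma_1,\dots,\Gamma_S\subseteq[J]$ of size at most $m$. Given a plan and seeds $\omega_1,\dots,\omega_S\in\zo^{s^*}$, let $x(\omega_1,\dots,\omega_S)\in\zo^n$ agree with $G^{\Gamma_f}(\omega_f)$ on positions $t_{f-1}+1,\dots,t_f$. Unused seed bits are ignored. Put
\[w^*=2^{2k+s^*+1},\qquad\delta^*=\frac{2^{-k}}{8k\,(2^Dn)^{S^*}}.\]
Let $H$ consist of the strings $x(\omega_1,\dots,\omega_S)$, over all plans and all $(\omega_1,\dots,\omega_S)$ in the $\delta^*$-hitter of Theorem~\ref{thm:hz} for width $w^*$ and length $Ss^*\le\log^2w^*$. By~\eqref{eq:seed} and $S^*D=O(k)$,
\[\log|H|=O\big(S^*(\log n+J+D)+s^*+k\big)=O\big(\log n\sqrt{k/\log k}+k\big).\]
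The set $H$ can be enumerated within the same space bound.

Let $B$ accept with probability $\alpha>\eps\ge2^{-k}$, and choose marks by Lemma~\ref{lem:marks}. A tame path has fewer than $80\gamma k\le k$ links. So for some $r^*$, the tame paths with exactly $r^*$ links have probability at least $\alpha/(2k)$. Write $r^*=r_1+\dots+r_S$ with $r_f\in[m]$ and $S\le S^*$. Let $M_f$ and $\tM_f$ be the sums of $T^\tau$ and of $\tT^\tau$ over the types with $r_f$ links. Let $a$ and $b$ be the indicator vectors of $v_0$ and $\va$, so that $a\le p$ and $b\le q$. By Lemma~\ref{lem:types},
\[aM_1\cdots M_Sb\ge\alpha/(2k).\]

On any computation, at most one segment with $r_f$ links starts at a given mark, and at most one ends there. That segment has at most one type. Hence $pM_f\le p$ and $M_fq\le q$. The vectors supplied by Lemma~\ref{lem:chain} are therefore bounded by $p$ and $q$, and Corollary~\ref{cor:root} applies to each type in each factor. We get
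\[a\tM_1\cdots\tM_Sb\ge\frac{\alpha}{2k}-S\cdot2^D\cdot2k\,2^{-2D}\alpha\ge\frac{\alpha}{4k}.\]
Split this sum according to the types $\tau_1,\dots,\tau_S$ and the layers $t_1,\dots,t_{S-1}$ of the intermediate marks. There are at most $(2^Dn)^S$ choices. So one of them satisfies
\begin{equation}\label{eq:plan}
\sum_{e_1\in V_{t_1},\dots,e_{S-1}\in V_{t_{S-1}}}\ \prod_{f=1}^S\tT^{\tau_f}(e_{f-1},e_f)>\delta^*,\qquad\text{where }e_0=v_0,\ e_S=\va.
\end{equation}
Take the plan with these cut points in which $\Gamma_f$ is the set of heights of $\tau_f$.

Consider the ordered branching program that reads $\omega_1,\dots,\omega_S$, stores one seed at a time, and simulates $B$ on $x(\omega_1,\dots,\omega_S)$. It rejects if the vertex at some cut point has $p(v)<2^{-2k}$, and otherwise it answers as $B$ does. At most $2^{2k}$ vertices in a layer pass this test, so the width is at most $w^*$. In a nonzero term of~\eqref{eq:plan}, every $e_f$ has $p(e_f)\ge2^{-k}/K\ge2^{-2k}$. So this program accepts with probability greater than $\delta^*$. By Theorem~\ref{thm:hz} it accepts one of the seed sequences used to define $H$. Thus $B$ accepts a string in $H$.

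For the sampler, apply Theorem~\ref{thm:reduction} to the hitter with threshold $\eps/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:width}]
Take the hitter of Theorem~\ref{thm:main} with threshold $\delta=\eps/(2nw^2)$. This is allowed for all large $n$, and $\log(1/\delta)=\Theta(\log n)$. A program of width $w$ that accepts with probability greater than $\eps$ reaches some one accept vertex with probability greater than $\delta$, so it is hit. The second case of Theorem~\ref{thm:reduction} gives the sampler.
\end{proof}

\appendix
\section{Samplers and Singular-Value Approximation}\label{app}

We use two standard objects. Each is computable in space linear in the total length of its input and output.

The first is a $\rho$-biased generator $\SB_\rho$ with $s$ output bits and seed length $O(\log(s/\rho))$~\cite{NN93}. Replacing $f$ by $x\mapsto\E_yf(x\oplus\SB_\rho(y))$ keeps its mean and multiplies its variance by at most $\rho^2$.

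The second is an averaging sampler $\Av:\zo^{t}\times\zo^{d'}\to\zo^{b}$ with $t=b+O(\log(1/(\eta\delta)))$ and $d'=O(\log(1/\eta)+\log\log(1/\delta))$~\cite{RVW00}; see~\cite{CL20} for the space bound. For every $g:\zo^b\to[0,1]$, all but a $\delta$ fraction of the strings $\omega$ satisfy $|\E_yg(\Av(\omega,y))-\E g|\le\eta$.

The cheap map combines an expander with an extractor on short strings, in the spirit of~\cite{RVW00}.

\begin{proof}[Proof of Lemma~\ref{lem:samp}]
The strong map is $\Samp(z,y)=z\oplus\SB_\zeta(y)$. Let $b=O(RD)$ be the seed length of $\SB_\zeta$.

For the cheap map, take $\Av$ with $\eta=\lambda/2$ and $\delta=\zeta\lambda^22^{-b}/32$, so that $t=O(RD)$ and $d'=O(D)$. Define
\[\Samp\big((x,\omega),(y,y')\big)=x\oplus\SB_\zeta(\Av(\omega,y))\oplus\SB_\lambda(y').\]
For each fixed $\omega$, the function $F(\cdot,\omega)$ has mean $\E f$ and variance at most $\lambda^2\Var f$. The same therefore holds for $F$.

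Now let $f$ take values in $[0,1]$, and put $g_x(e)=\E_{y'}f(x\oplus\SB_\zeta(e)\oplus\SB_\lambda(y'))$. If $|F(x,\omega)-\E f|>\lambda$, then one of two events occurs.

The first event is $|\E g_x-\E f|>\lambda/2$. By Chebyshev's inequality, it has probability at most $4\zeta^2\Var f/\lambda^2\le\zeta\Var f/2$.

The second event is $|F(x,\omega)-\E g_x|>\lambda/2$. It requires $|g_x(e)-\E f|>\lambda/4$ for some $e\in\zo^b$. By Chebyshev's inequality and a union bound, the fraction of such $x$ is at most $2^b\cdot16\Var f/\lambda^2$. For each of them, the event occurs for at most a $\delta$ fraction of the $\omega$. So it too has probability at most $\zeta\Var f/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sv}]
(1) Since $|b|_{M_f}\le\|b\|$, we have $\|x(\tM_f-M_f)\|\le\eta|x|_{M_f}$ for every row $x$. Now use
\[\tM_{<l}-M_{<l}=\sum_{f<l}M_{<f}(\tM_f-M_f)\tM_{f+1}\cdots\tM_{l-1},\]
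together with Cauchy--Schwarz and~\eqref{eq:tele}.

(2) Replacing the later factors by identities, we may assume $l=R+1$. By the mirror image of (1),
\[|\tM_{>f}b|_{M_f}\le|M_{>f}b|_{M_f}+\eta\sqrt R\,|b|_M.\]
So the squares of the left sides sum to at most $(1+R\eta)^2|b|_M^2$. The identity in (1) and Cauchy--Schwarz then give
\[|a(\tM_1\cdots\tM_R-M)b|\le\eta\sum_f|aM_{<f}|_{M_f}\,|\tM_{>f}b|_{M_f}\le\eta(1+R\eta)|a|_M|b|_M.\]

(3) Put $N=M_{<l}$, $\widetilde N=\tM_{<l}$, and $b=(aN)^{\mathsf T}$. The eigenvalues $x$ of $NN^{\mathsf T}$ satisfy $x-x^2\le1-x$, so $|b|_N\le|a|_N$. By (2),
\[\|a\widetilde N\|^2\ge\|aN\|^2+2a(\widetilde N-N)b\ge\|aN\|^2-4\eta|a|_N^2.\]
Hence $|a|^2_{\widetilde N}\le2|a|_N^2\le2|a|_M^2$.

(4) The matrix $C=MM^{\mathsf T}$ is symmetric and nonnegative, and its row sums are at most $1$. We have
\[|a|_M^2=\frac12\sum_{v,v'}C_{vv'}(a_v-a_{v'})^2+\sum_v\Big(1-\sum_{v'}C_{vv'}\Big)a_v^2.\]
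The map $x\mapsto(x-\kappa)_+$ is $1$-Lipschitz and fixes $0$, so it increases none of these terms.
\end{proof}

\end{document}
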